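# The four regret rates of online list classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online list classification, a learner answers each instance with at most $k$ labels and is compared with the best hypothesis of a given class. Moran, Sharon, Tsubari and Yosebashvili characterized the classes with sublinear regret, and asked for the optimal regret of each class at the smallest list size that can learn it. We determine the order of this regret in the horizon $T$, for every class and every list size. It is either zero or of exact order $1$, $\log T$, $\sqrt T$ or $T$. All four rates occur, and we give combinatorial conditions that tell them apart. The label set may be infinite and the hypotheses may be multi-labeled. The two fast rates are attained by an exponential weights procedure, corrected by the disagreements between pairs of experts so that the expected size of its list stays at most $k$. As an application, we show that the agnostic excess risk of a list PAC learnable class is, up to logarithmic factors, either $O(1/n)$ or of order $1/\sqrt n$, and we characterize the two cases.

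## 1 Introduction

Recommendation and diagnosis systems usually return a few candidate answers, and succeed when one of them is right. Online list classification [MSTY23] models this task without assumptions on the data. In each of $T$ rounds, the learner sees an instance, outputs a random list of at most $k$ labels, and then sees the correct label. Its regret is its expected number of errors minus the number of errors of the best hypothesis in a class $\mathcal H$.

For $k=1$, every nontrivial class has regret at least of order $\sqrt T$: the adversary repeats an instance on which two hypotheses disagree and tosses a coin between their labels. This argument fails for $k\ge2$, since the learner can output both labels. The optimal regret then depends on the class in a finer way. Moran, Sharon, Tsubari and Yosebashvili [MSTY23, Section 3.3.2] gave one class with zero regret and one with regret $\Omega(\sqrt T)$, both requiring lists of size two. They asked for a characterization of the optimal regret of every class, when $k$ is the smallest list size that can learn it.

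We answer this question, for all $k$, up to factors that do not depend on $T$. The answer involves the known list Littlestone dimension $L$ and three further parameters:

- the largest number $K$ of labels that the class uses at one instance;
- a *twin dimension* $\tau$, which measures how long the class can sustain two different full lists at once;
- a *comb dimension* $\sigma$, which measures how long it can sustain one full list while an additional label remains possible.

If $K\le k$, the regret is zero. Otherwise it is given by the following table.

| Condition | Optimal regret |
|---|---|
| $L=\infty$ | $\Theta(T)$ |
| $L<\infty$ and $\tau=\infty$ | $\Theta(\sqrt T)$ |
| $\tau<\infty$ and $\max(\sigma,K)=\infty$ | $\Theta(\log T)$ |
| $\tau$, $\sigma$ and $K$ finite | $\Theta(1)$ |

The main step is to show that $\tau<\infty$ implies logarithmic regret. Exponential weights lose a variance term in each round. The learner can cancel it by raising the inclusion probabilities of the labels on which its experts disagree, but this makes the list too large in expectation. The twin dimension shows where to recover the excess. Whenever two experts propose different full lists, one of their labels would lower the twin dimension of the pair, and that label can safely be given less probability.

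*Related works:* The closest work is [MSTY23]. For finite label sets, it proves that the regret is sublinear exactly when $L<\infty$, with a bound of order $\sqrt{T\log T}$. It also proves an $\Omega(\sqrt T)$ bound when two hypotheses output different lists of size $k$ at one instance, and shows that lists larger than necessary give negative regret on sufficiently noisy sequences. We use its list version of Littlestone's algorithm [Lit88], together with experts indexed by update times as in [BPS09, HMR+23].

For $k=1$, the bound $O(\sqrt{LT})$ is due to [ABD+21] for two labels and to [AB26] for arbitrary label sets. Our extension to lists uses the idea of chaining random covers from [ABD+21]. Cancelling the variance term of exponential weights is the source of the fast rates of [NZ20] for prediction with abstention. Bounded regret also occurs for some classes in the different model of [PMB26]. The twin dimension resembles the mutual Littlestone dimension of [HP23], and for $k=1$ the comb dimension is a form of eluder dimension [RV13]. In Lemma 1 we fix a threshold by inverting an expected size, as is done for confidence sets in [DH17].

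In the PAC model, list learnability was characterized in [CP23]. The optimal agnostic sample complexity in terms of the list DS and Natarajan dimensions was found in [Pab26], with lower bounds proved on specific classes. Section 4 determines which classes actually have the slow rate.

*Notation:* Let $\mathcal X$ and $\mathcal Y$ be nonempty sets and let $k\ge1$. A hypothesis maps $\mathcal X$ to nonempty subsets of $\mathcal Y$. It is *single-labeled* if all its values are singletons. We fix a nonempty class $\mathcal H$ of hypotheses. Logarithms are natural, and a $k$-set is a set of exactly $k$ labels.

A random list matters only through its inclusion probabilities, which form an element of
$$\mathcal P=\Big\{p\in[0,1]^{\mathcal Y}:\ \sum_y p(y)\le k\Big\}.$$
Conversely, every $p\in\mathcal P$ comes from a random list that never has more than $k$ labels [Mad49]. To see this, place half-open intervals of lengths $p(y)$ end to end in $[0,k)$. Draw $u$ uniformly in $[0,1)$ and keep the labels whose intervals meet $u+\mathbb Z$. Thus we only need to control the *expected size* $\sum_yp(y)$.

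A learner chooses $p_t\in\mathcal P$ as a function of $T$, the past examples and the instance $x_t$. The optimal regret is
$$R_T=\inf_{\text{learners}}\ \sup_{(x_t,y_t)_{t\le T}}\Big\{\max_{h\in\mathcal H}G_T(h)-\sum_{t=1}^Tp_t(y_t)\Big\},\qquad G_T(h)=\sum_{t=1}^T\mathbf 1\{y_t\in h(x_t)\}.$$

*Organization of the paper:* Section 2 introduces the dimensions and the lower bounds they yield. Section 3 describes the procedure and states the classification. Section 4 treats the PAC model, and Section 5 lists remaining questions. The proofs are in the Appendix.

## 2 Dimensions for list prediction

### 2.1 Notation and definition

For $V\subseteq\mathcal H$, write
$$V(x)=\bigcup_{h\in V}h(x),\qquad V_{x,y}=\{h\in V:\ y\in h(x)\}.$$
For a set of labels $A$, let $V^A_{x,y}$ be $V_{x,y}$ if $y\in A$, and $V$ otherwise.

**Definition 1.** The quantities $L(V)$, $\sigma(V)$ and $\tau(V,V')$ equal $-1$ if an argument is empty, and are at least $0$ otherwise. Their values, possibly infinite, are determined by the following rules for $n\ge0$.

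- $L(V)\ge n+1$ if and only if there are an instance $x$ and $k+1$ labels $y$ with $L(V_{x,y})\ge n$.
- $\sigma(V)\ge n+1$ if and only if there are an instance $x$ with $|V(x)|>k$ and $k$ labels $y$ with $\sigma(V_{x,y})\ge n$.
- $\tau(V,V')\ge n+1$ if and only if there are an instance $x$ and $k$-sets $A\ne A'$ such that
$$\tau\big(V^A_{x,y},(V')^{A'}_{x,y}\big)\ge n\quad\text{for all }y\in A\cup A'.$$

We set $L=L(\mathcal H)$, $\sigma=\sigma(\mathcal H)$, $\tau=\tau(\mathcal H,\mathcal H)$ and $K=\sup_x|\mathcal H(x)|$.

The number $L$ is the $(k+1)$-ary Littlestone dimension of [MSTY23]. The twin dimension describes a game with two subclasses. In each round they are assigned different lists, a label is taken from the union, and each subclass whose list contains the label must be consistent with it.

**Proposition 1.** *The following properties hold.*

*i) The three dimensions are monotone under inclusion, and $L\le\min(\sigma,\tau)$. Each of $L,\sigma,\tau$ is positive if and only if $K>k$.*

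*ii) If $0\le L(V)<\infty$, then for each $x$ at most $k$ labels satisfy $L(V_{x,y})=L(V)$.*

*iii) If $0\le\sigma(V)<\infty$ and $|V(x)|>k$, then at most $k-1$ labels satisfy $\sigma(V_{x,y})=\sigma(V)$.*

*iv) If $0\le\tau(V,V')<\infty$, then for each $x$ and all $k$-sets $A\neq A'$, some $y\in A\cup A'$ satisfies*
$$\tau\big(V^A_{x,y},(V')^{A'}_{x,y}\big)<\tau(V,V').$$

Monotonicity and the inequality in i) follow by induction on $n$; for $L\le\tau$, take two different $k$-subsets of the $k+1$ labels. The last claim of i) is the case $n=0$ of Definition 1. If ii), iii) or iv) failed, the corresponding rule would make a finite dimension exceed itself.

When $K\le k$, the learner can output $\mathcal H(x)$, so $R_T=0$. We assume $K>k$ in the rest of Sections 2 and 3.

### 2.2 Lower bounds

**Proposition 2.** *For every $T\ge1$:*

*i) $R_T\ge\min(L,T)/(k+1)$.*

*ii) If $\tau=\infty$ and $T\ge8k$, then $R_T\ge\frac1{24}\sqrt{T/k}$.*

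*iii) If $\sigma=\infty$ or $K=\infty$, then $R_T\ge\frac14\lfloor\log T/\log(18k)\rfloor$.*

The first bound is from [MSTY23]. The second comes from the random walk formed by the difference between the gains of two lists. The third comes from rare streaks.

**Remark 1.** Let $k=2$ and $\mathcal X=\mathbb N$, and let $\mathcal H$ consist of the maps into $\{1,2,3\}$ that take the value $3$ at most once. The adversary repeats a fresh instance with uniform labels until a $1$ or a $2$ appears, and then moves to another fresh instance. The learner's expected gain is at most the expected number of labels $1$ and $2$. The best hypothesis collects all but at most one of these labels, and also the longest streak of $3$'s. That streak has length of order $\log T$.

## 3 Regret minimization

In Sections 3.1 and 3.2 we assume $\tau<\infty$ and put
$$\gamma=\frac1{4(\tau+1)},\qquad\eta=\frac{\gamma}{2k}=\frac1{8k(\tau+1)}.$$

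### 3.1 Description of the procedure

The procedure maintains a finite family of experts. Expert $i$ has a weight $w_i>0$ and two nonempty subclasses $U_i,V_i\subseteq\mathcal H$. The class $U_i$ determines its list. The class $V_i$ checks whether a single hypothesis could have obtained all its recent successes. Initially there is one expert, with weight $1$ and $U_1=V_1=\mathcal H$.

Given the current instance $x$, expert $i$ proposes a list $A_i$. There are two variants, each with a dimension $D$ and a parameter $\alpha\in(0,1]$.

- **Variant 1.** Take $D=L$, $\alpha=1/T$ and $A_i=\{y:L((U_i)_{x,y})=L(U_i)\}$.
- **Variant 2**, for finite $\sigma$ and $K$. Take $D=\sigma$ and $\alpha=\eta/(6K)$. If $|U_i(x)|\le k$, let $A_i=U_i(x)$. Otherwise let $A_i=\{y:\sigma((U_i)_{x,y})=\sigma(U_i)\}$.

Put $B_i=U_i(x)\setminus A_i$. By Proposition 1, $|A_i|\le k$, and restricting $U_i$ to a label of $B_i$ strictly lowers its dimension. In Variant 2, $B_i\ne\emptyset$ implies $|A_i|<k$.

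An ordered pair $(i,j)$ is a *conflict* if $A_i$ and $A_j$ are different $k$-sets. For each conflict, choose a label $y_{ij}\in A_i\cup A_j$ by applying Proposition 1 iv) to $V_i,V_j,x,A_i,A_j$. With $W=\sum_iw_i$ and $\pi_i=w_i/W$, define
$$q(y)=\sum_{i:\,y\in A_i}\pi_i,\qquad b(y)=\sum_{i:\,y\in B_i}\pi_i,\qquad d(y)=\sum_{\text{conflicts }(i,j):\ y_{ij}=y}\pi_i\pi_j.$$

**Definition 2.** Let
$$p^0(y)=q(y)+2\eta\,q(y)(1-q(y))-\gamma\,d(y).$$
The procedure predicts $p=p^0$ in Variant 1, and $p=p^0+b/(2K)$ in Variant 2. After seeing the label $y$, it updates each expert as follows.

- *Success.* If $y\in A_i$ and $(V_i)_{x,y}\ne\emptyset$, multiply $w_i$ by $1+\eta$ and replace $V_i$ by $(V_i)_{x,y}$.
- *Reset.* If $y\in A_i$ and $(V_i)_{x,y}=\emptyset$, keep $w_i$ and replace $V_i$ by $\mathcal H$.
- *Branching.* If $y\in B_i$, keep expert $i$ and add a child with weight $\alpha w_i$ and classes $(U_i)_{x,y}$ and $V_i$.

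In all other cases the expert is unchanged.

### 3.2 Expected size and potential

The variance term in $p^0$ increases the expected size of the list. The conflict term compensates for this, together with the room left by short lists.

**Proposition 3.** *In both variants, the prediction belongs to $\mathcal P$.*

To analyze the gain of the procedure, we add the average twin dimension of a pair of experts to the usual logarithmic potential:
$$\Phi=\frac{\log W}{\log(1+\eta)}+\gamma\sum_{i,j}\pi_i\pi_j\,\tau(V_i,V_j).$$

**Proposition 4.** *In a round with label $y$, the potential increases by at most $p^0(y)+3\alpha b(y)/\eta$. After $T$ rounds, every $h\in\mathcal H$ satisfies*
$$\Phi\ge G_T(h)-D-\frac{2D}{\eta}\log\frac1\alpha.$$

The initial potential is $\gamma\tau\le1/4$. In Variant 1, the terms $3\alpha b/\eta$ sum to at most $3/\eta$ over the $T$ rounds. Hence
$$R_T\le\tfrac14+L+8k(\tau+1)(2L\log T+3).\tag{1}$$
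In Variant 2, the prediction is exactly $p^0+3\alpha b/\eta$. Hence
$$R_T\le\tfrac14+\sigma+16k(\tau+1)\sigma\log\big(48k(\tau+1)K\big).\tag{2}$$

### 3.3 Optimal rates

We now drop the assumption $\tau<\infty$. To obtain the exact order when $\tau$ is infinite, we need a square-root bound without a logarithmic factor.

**Proposition 5.** *If $L<\infty$, then $R_T\le140\sqrt{LT}$ for all $T$.*

Propositions 2 and 5 and the bounds (1) and (2) give the main result.

**Theorem 1.** *Let $\mathcal H$ be a class and let $1\le k<K$. Exactly one of the following cases holds.*

*(a) $L=\infty$. Then $T/(k+1)\le R_T\le T$.*

*(b) $L<\infty$ and $\tau=\infty$. Then, for $T\ge8k$,*
$$\tfrac1{24}\sqrt{T/k}\le R_T\le140\sqrt{LT}.$$

*(c) $\tau<\infty$ and $\max(\sigma,K)=\infty$. Then*
$$\frac14\Big\lfloor\frac{\log T}{\log(18k)}\Big\rfloor\le R_T\le25\,k(\tau+1)L\log(eT).$$

*(d) $\tau$, $\sigma$ and $K$ are finite. Then*
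$$\frac1{k+1}\le R_T\le17\,k(\tau+1)\sigma\log\big(48k(\tau+1)K\big).$$

The cases are exclusive and exhaustive because $L\le\tau$.

**Remark 2.** All four cases occur for single-labeled classes with $k=2$ and $\mathcal X=\mathbb N$.

(a) The class $\{1,2,3\}^{\mathbb N}$ has $L=\infty$.

(b) The class $\{1,2\}^{\mathbb N}\cup\{3,4\}^{\mathbb N}$ of [MSTY23] has $L=1$. Fresh instances with the lists $\{1,2\}$ and $\{3,4\}$ show that $\tau=\infty$.

(c) The class of Remark 1 has $\sigma=\infty$, by using fresh instances with the labels $1$ and $2$. It also has $\tau\le2$. Indeed, in each round of the twin game one of the lists contains $3$. Once a subclass has been restricted to the label $3$, it has no instance at which both $3$ and another label are possible.

(d) The class consisting of $\{1,2\}^{\mathbb N}$ and the constant map $3$ has $\tau=\sigma=1$ and $K=3$.

The last three classes cannot be learned with lists of size one. So all three sublinear rates occur in the setting of the question of [MSTY23].

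**Remark 3.** Suppose that $h(x)\supseteq A$ and $h'(x)\supseteq A'$ for some $h,h'\in\mathcal H$ and $k$-sets $A\ne A'$. Repeating $x$ shows that $\tau=\infty$. This recovers the $\Omega(\sqrt T)$ criterion of [MSTY23], and explains why (c) and (d) do not occur for $k=1$.

In the other direction, suppose that $k\ge2$ and that $\mathcal H$ is learnable with lists of size $k-1$. Its $k$-ary Littlestone dimension is then finite, and by Definition 1 it bounds both $\sigma$ and $\tau$. The regret with lists of size $k$ is therefore bounded if $K<\infty$, and of order $\log T$ if $K=\infty$.

## 4 Application to agnostic PAC list learning

In this section $k\ge2$, the hypotheses are single-labeled, and $\mathcal X$ and $\mathcal Y$ are countable, so that no measurability issue arises. A learner receives $n$ independent examples from a distribution $P$ and outputs a possibly randomized predictor $\widehat\Gamma$ with lists of size at most $k$. For an independent test example $(X,Y)\sim P$, the minimax excess risk is
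$$\mathcal E_n=\inf_{\widehat\Gamma}\sup_P\Big\{\mathbb P\big(Y\notin\widehat\Gamma(X)\big)-\inf_{h\in\mathcal H}P\big(Y\ne h(X)\big)\Big\}.$$

We call $\mathcal H$ *learnable* if $\mathcal E_n\to0$. By [CP23], this is equivalent to finiteness of the $k$-DS dimension. We use two known facts about learnable classes [CP23, Pab26].

- **(F1)** There are an integer $m$ and a deterministic map $\Lambda$, from sequences of $m$ examples to predictors with lists of size at most $k$, with the following property. On $m$ independent examples from any distribution realizable by $\mathcal H$, the output of $\Lambda$ has error at most $1/2$ with positive probability.
- **(F2)** $\mathcal E_n\le n^{-1/2}(\log n)^{O(1)}$ for large $n$.

**Definition 3.** The *batch twin dimension* $\kappa$ is the supremum of the integers $r$ for which there are instances $x_1,\dots,x_r$ and $k$-sets $A_i\neq A_i'$ such that
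$$\prod_{i=1}^rA_i\ \cup\ \prod_{i=1}^rA_i'\ \subseteq\ \{(h(x_1),\dots,h(x_r)):h\in\mathcal H\}.$$

Since $k\ge2$, such instances are necessarily distinct.

**Theorem 2.** *Let $\mathcal H$ be learnable.*

*i) If $\kappa<\infty$, then $\mathcal E_n=O(\log^3n/n)$, with a constant depending on $\mathcal H$ and $k$.*

*ii) If $\kappa=\infty$, then $\mathcal E_n\ge1/\big(8\sqrt{(k+1)n}\big)$ for all $n\ge k$. This matches (F2) up to logarithmic factors.*

Thus the dependence on $1/\varepsilon^2$ in the agnostic sample complexity bounds of [CP23, Pab26] is necessary exactly when $\kappa=\infty$. For every other learnable class, $\widetilde O(1/\varepsilon)$ examples give expected excess risk at most $\varepsilon$.

## 5 Conclusion

The order of the optimal regret in online list classification is determined by which of $L$, $\tau$, $\sigma$ and $K$ are finite. In particular, no class has a rate strictly between $1$ and $\log T$, or strictly between $\log T$ and $\sqrt T$. Our bounds match in $T$, but we have not determined the best dependence on $k$ and on the dimensions. The procedures are not computationally efficient in general, and the optimal power of the logarithm in Theorem 2 i) remains open. It would also be interesting to know whether the same four rates exhaust the possibilities for arbitrary finite loss matrices.

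## 6 Appendix

For a finitely supported distribution $\mu$ on $\mathcal Y$, let $\operatorname{top}(\mu)$ be the sum of its $k$ largest masses. Every $p\in\mathcal P$ satisfies $\sum_y\mu(y)p(y)\le\operatorname{top}(\mu)$.

### 6.1 Technical lemmas

A *random adversary* chooses $x_t$ and a finitely supported distribution $\mu_t$ as functions of the past examples, and draws $y_t$ from $\mu_t$. The first lemma is a form of the minimax duality of [AABR09]. We give a direct proof that is valid for any label set.

**Lemma 1.** *For every random adversary and every stopping time $\rho\le T$,*
$$R_T\ge\mathbb E\Big[\max_hG_\rho(h)-\sum_{t\le\rho}\operatorname{top}(\mu_t)\Big].$$
*Moreover, $R_T$ is the supremum of the right-hand side over random adversaries with $\rho=T$.*

*Proof.* After time $\rho$, complete the sequence with examples on which a maximizer of $G_\rho$ is correct. These rounds cannot decrease the regret. Up to time $\rho$, the conditional expected gain of any learner in round $t$ is at most $\operatorname{top}(\mu_t)$. This proves the inequality.

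For the converse, given a bounded function $f:\mathcal Y\to\mathbb R$, define the threshold
$$\lambda(f)=\min\Big\{u\ge\sup f-1:\ \sum_y(f(y)-u)_+\le k\Big\}.$$
The set contains $\sup f$. It is closed, because the sum is a supremum of continuous finite sums. Then $p=(f-\lambda(f))_+$ belongs to $\mathcal P$, and $f(y)-p(y)\le\lambda(f)$ for all $y$.

Let $u<\lambda(f)$. Either some label has $f(y)-1>u$, or some finite set $B$ has $\sum_{y\in B}(f(y)-u)>k$. Take $\mu$ to be the point mass at $y$ in the first case, and uniform on $B$ in the second. In both cases,
$$\mathbb E_\mu f-\operatorname{top}(\mu)>u.\tag{3}$$

Define $F(S)=\max_hG_T(h)$ on sequences $S$ of length $T$. On shorter sequences, define by backward induction
$$F(S)=\sup_x\lambda\big(y\mapsto F(S,(x,y))\big).$$
The learner that plays the above $p$ in each round has regret at most $F(\emptyset)$, by telescoping. By (3), for every $\varepsilon>0$ we can choose $x_t$ and $\mu_t$ after each history $S$ so that
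$$\mathbb E_{y\sim\mu_t}F(S,(x_t,y))-\operatorname{top}(\mu_t)\ge F(S)-\varepsilon/T.$$
This adversary has value at least $F(\emptyset)-\varepsilon\ge R_T-\varepsilon$. ∎

**Lemma 2.** *Consider $N$ processes $(\xi_t^j)_{t\le T}$ with values in $[-1,1]$, adapted to a common filtration. Let $J$ be any random index and let $0<\theta\le1/2$. Then*
$$\mathbb E\Big[\sum_t\big(\xi^j_t-\mathbb E_{t-1}\xi^j_t\big)\Big|_{j=J}\Big]\le\theta\,\mathbb E\sum_t(\xi_t^J)^2+\frac{\log N}\theta.$$

*Proof.* For $u\ge-1/2$ we have $e^{u-u^2}\le1+u$. Therefore
$$\mathbb E_{t-1}\exp\big(\theta\xi_t^j-\theta^2(\xi_t^j)^2\big)\le\exp\big(\theta\,\mathbb E_{t-1}\xi_t^j\big).$$
It follows that $Z_j=\theta\sum_t(\xi^j_t-\mathbb E_{t-1}\xi^j_t)-\theta^2\sum_t(\xi^j_t)^2$ satisfies $\mathbb Ee^{Z_j}\le1$. By Jensen's inequality, $\mathbb EZ_J\le\log\sum_j\mathbb Ee^{Z_j}\le\log N$. ∎

### 6.2 Proof of Proposition 2

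We apply Lemma 1 in each case.

**i)** Follow the recursion defining $L$ for $\min(L,T)$ rounds, each time drawing one of the $k+1$ labels uniformly. Some hypothesis is always correct, while $\operatorname{top}(\mu_t)=k/(k+1)$.

**ii)** Follow the recursion that witnesses $\tau\ge T$. It provides $x_t,A_t,A_t'$ in round $t$, and we draw $y_t$ uniformly from $A_t\cup A_t'$. Both subclasses remain nonempty. So one hypothesis is correct whenever $y_t\in A_t$, and another is correct whenever $y_t\in A_t'$.

Put $\xi_t=\mathbf 1\{y_t\in A_t\}-\mathbf 1\{y_t\in A_t'\}$ and $S_t=\sum_{s\le t}\xi_s$. Both indicators have conditional mean $\operatorname{top}(\mu_t)$. Since $\max(a,a')=(a+a')/2+|a-a'|/2$, every stopping time $\rho\le T$ gives
$$R_T\ge\tfrac12\mathbb E|S_\rho|.$$

Given the past, $\xi_t$ is symmetric, and it is nonzero with probability at least $2/(k+1)\ge1/k$. Extend $(\xi_t)$ beyond time $T$ by independent fair signs. Let $n=\lfloor T/(8k)\rfloor\ge T/(16k)$, and let $\nu$ be the time of the $n$-th nonzero term. Then $\mathbb E\nu\le kn$, so $\mathbb P(\nu>T)\le1/8$.

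The variable $S_\nu$ is a sum of $n$ independent fair signs. Hence $\mathbb ES_\nu^2=n$, and Khintchine's inequality [Sza76] gives $\mathbb E|S_\nu|\ge\sqrt{n/2}$. By the Cauchy–Schwarz inequality,
$$\mathbb E|S_{\min(\nu,T)}|\ge\mathbb E|S_\nu|-\sqrt{n\,\mathbb P(\nu>T)}\ge\sqrt{n/8}.$$
Thus $R_T\ge\sqrt{n/32}\ge\frac1{24}\sqrt{T/k}$.

**iii)** Let $m=\lfloor\log T/\log(18k)\rfloor$. We may assume $m\ge1$.

*Case $\sigma=\infty$.* The adversary plays at most $N=(k+1)^m$ phases. At the start of phase $j$ it holds a class $V$ with $\sigma(V)\ge N-j+1$, initially $V=\mathcal H$. It chooses an instance $x$, a $k$-set $A$ with $\sigma(V_{x,y})\ge N-j$ for all $y\in A$, and a label $z\in V(x)\setminus A$. It then repeats $x$ with labels uniform on $A\cup\{z\}$.

If a label $y\in A$ appears, the phase ends and $V$ becomes $V_{x,y}$. If instead the first $m$ labels of the phase all equal $z$, we say that a *streak* occurs, and the adversary stops. The total number of rounds is at most $mN\le(4k)^m\le T$.

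Let $Q$ count the rounds whose label lies in the current set $A$. Since $\mu_t(A)=\operatorname{top}(\mu_t)$, we have $\mathbb EQ=\mathbb E\sum_{t\le\rho}\operatorname{top}(\mu_t)$. Every hypothesis in the final class $V$ is correct on these $Q$ rounds. If a streak occurs, a hypothesis in $V_{x,z}$ is correct on $m$ further rounds. A streak occurs with probability $1-(1-1/N)^N\ge1/2$, so $R_T\ge m/2$.

*Case $K=\infty$.* Let $M=\lceil4kT/m\rceil\le5kT/m$, and choose $x$ with $|\mathcal H(x)|\ge M$. Repeat $x$ for $T$ rounds, with independent labels uniform on $M$ elements of $\mathcal H(x)$. Then $\sum_t\operatorname{top}(\mu_t)=kT/M\le m/4$.

Let $N_y$ be the number of occurrences of $y$. The best hypothesis gains at least $\max_yN_y$. For each of the $M$ labels,
$$\mathbb P(N_y\ge m)\ge\Big(\frac T{mM}\Big)^m\Big(1-\frac1M\Big)^T\ge(5k)^{-m}e^{-m/2}\ge(9k)^{-m}.$$
Also $M\ge T/m\ge(9k)^m$. Mallows' inequality for multinomial counts [Mal68] gives
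$$\mathbb P\big(\max_yN_y<m\big)\le\prod_y\mathbb P(N_y<m)\le e^{-1}.$$
Hence $R_T\ge m/2-m/4=m/4$. ∎

### 6.3 Proof of Proposition 3

If $y_{ij}=y$, then $y\in A_i$ or $y\in A_j$. Hence $d\le2q$, and $p^0\ge0$ because $\gamma\le1/4$. Since $b\le1-q$ and $2\eta\le1/2$, in both variants
$$p\le q+2\eta q(1-q)+\tfrac12(1-q)\le1.$$

Let $u$ be the total $\pi$-mass of the experts with $|A_i|<k$. Then $\sum_yq(y)\le k-u$. If $A_i\neq A_j$, then either $(i,j)$ is a conflict or one of the two lists has fewer than $k$ labels. Therefore
$$\sum_yq(y)(1-q(y))=\sum_{i,j}\pi_i\pi_j|A_i\setminus A_j|\le k\Big(\sum_yd(y)+2u\Big).$$
Since $2\eta k=\gamma$, the terms involving $d$ cancel, and
$$\sum_yp^0(y)\le k-u+2\gamma u\le k-u/2.$$
This settles Variant 1. In Variant 2, only experts with $|A_i|<k$ can have $B_i\ne\emptyset$. So $\sum_yb(y)\le Ku$, and $\sum_yp(y)\le k$. ∎

### 6.4 Proof of Proposition 4

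**One round.** Fix the observed label $y$, and write $q,b,d$ for their values at $y$. Let $s$ be the $\pi$-mass of the experts that reset, and let $g=q-s$ be the mass of those that succeed. The total weight is multiplied by $Z=1+\eta g+\alpha b$. We split the change of $\Phi$ into three parts.

*The logarithmic term.* Since $\log(1+\eta)\ge\eta/2$, the function
$$v\mapsto\frac{\log(1+\eta v)}{\log(1+\eta)}-v-\eta v(1-v)$$
has nonnegative second derivative on $[0,1]$. It vanishes at both endpoints, so it is nonpositive. Using $\log Z\le\log(1+\eta g)+\alpha b$, we get
$$\frac{\log Z}{\log(1+\eta)}\le g+\eta g(1-g)+\frac{2\alpha b}\eta.\tag{4}$$

*The change of the classes $V_i$, with $\pi$ fixed.* Suppose that neither $i$ nor $j$ resets. Their new classes are $(V_i)^{A_i}_{x,y}$ and $(V_j)^{A_j}_{x,y}$. Thus $\tau(V_i,V_j)$ does not increase, and it drops by at least one if $(i,j)$ is a conflict with $y_{ij}=y$. If one of them resets, $\tau(V_i,V_j)$ increases by at most $\tau$. In every case its change is at most
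$$-\mathbf 1\{(i,j)\text{ is a conflict with }y_{ij}=y\}+(\tau+1)\mathbf 1\{i\text{ or }j\text{ resets}\}.$$
Averaging over $\pi\otimes\pi$ and multiplying by $\gamma$, this part contributes at most
$$-\gamma d+2\gamma(\tau+1)s=-\gamma d+s/2.\tag{5}$$

*The change of $\pi$, with the new classes fixed.* Extend $\pi$ by zero on the newly created children, and let $\pi'$ be the new normalized weights. Only successful experts and new children can gain mass. Since $Z\ge1$ and $1+\eta-Z\le\eta(1-g)$, the total variation distance satisfies
$$\sum_i(\pi_i'-\pi_i)_+\le\eta g(1-g)+\alpha b.$$
The distance between $\pi'\otimes\pi'$ and $\pi\otimes\pi$ is at most twice as large. All the values $\tau(V_i,V_j)$ lie in $[0,\tau]$, and $2\gamma\tau\le1/2$. So this part contributes at most
$$\tfrac12\big(\eta g(1-g)+\alpha b\big).\tag{6}$$

Adding (4), (5) and (6), the increase of $\Phi$ is at most
$$g+s/2+2\eta g(1-g)-\gamma d+3\alpha b/\eta.$$
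Finally, $g(1-g)=g(1-q)+gs\le q(1-q)+s$ and $2\eta\le1/2$. Since $g+s=q$, the increase is at most $p^0(y)+3\alpha b/\eta$.

**The final potential.** Fix $h\in\mathcal H$. We follow one line of descent from the initial expert, keeping $h\in U_i$. Whenever $y_t\in h(x_t)\setminus A_i$, we have $y_t\in B_i$, and we move to the new child, whose first class still contains $h$. Each move lowers the dimension of that class, so there are at most $D$ moves. A move does not change the class $V_i$.

Call a round *listed* if its label belongs to the list of the expert being followed. There are at least $G_T(h)-D$ listed rounds on which $h$ is correct.

The class $V_i$ equals $\mathcal H$ at the start and after each reset. Afterwards it is restricted only by listed rounds. A reset therefore implies that $h$ was wrong on some listed round after the previous reset, possibly the current round. Hence the number of resets is at most the number of listed rounds on which $h$ is wrong.

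Every listed round is a success or a reset. So there are at least $G_T(h)-D$ successes, and
$$W\ge\alpha^D(1+\eta)^{G_T(h)-D}.$$
The second term of $\Phi$ is nonnegative and $\log(1+\eta)\ge\eta/2$. The claim follows. ∎

### 6.5 Proof of Proposition 5

If $T<L$, then $R_T\le T\le\sqrt{LT}$. So assume $1\le L\le T$. Fix a random adversary, and let $h^*$ be a best hypothesis for the whole sequence, chosen as a function of that sequence. Put $c_t=\mathbf 1\{y_t\in h^*(x_t)\}$. By Lemma 1, it suffices to bound
$$v=\mathbb E\sum_t\big(c_t-\operatorname{top}(\mu_t)\big),$$
and we may assume $v\ge0$.

**Experts.** For $E\subseteq\{1,\dots,T\}$, let $U_t^E$ be the set of hypotheses that are correct at all times in $E$ before $t$. Define
$$A_t^E=\{y:\ L((U_t^E)_{x_t,y})=L(U_t^E)\}$$
if $U_t^E\neq\emptyset$, and $A_t^E=\emptyset$ otherwise. For fixed $E$, this list is determined by the past and has at most $k$ labels. Put
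$$r_t^E=\mathbf 1\{y_t\in A_t^E\},\qquad M^E=\sum_t\big(r_t^E-\mu_t(A_t^E)\big).$$

**Approximations of $h^*$.** Let $\alpha_i=4^iL/T$ for $0\le i\le n$, where $n$ is the largest index with $\alpha_n\le1$. Let $I_i$ contain each time independently with probability $\alpha_i$. These sets are drawn independently of the examples.

Construct $E_i$ in chronological order, including $t$ exactly when $t\in I_i$, $c_t=1$ and $r_t^{E_i}=0$. The class $U_t^{E_i}$ always contains $h^*$, and each inclusion lowers its dimension. Hence $|E_i|\le L$. Write $r_t^i=r_t^{E_i}$ and
$$m_i=\mathbb E\sum_tc_t(1-r_t^i),\qquad s_i=\mathbb E\sum_t(1-c_t)r_t^i,\qquad\nu_i=\mathbb EM^{E_i}.$$

Given the examples, $c_t(1-r_t^i)$ depends only on the part of $I_i$ before time $t$. Therefore $\alpha_im_i=\mathbb E|E_i|\le L$, that is, $m_i\le T/4^i$. Since $\mu_t(A_t^E)\le\operatorname{top}(\mu_t)$, we also have
$$0\le v\le\nu_i+m_i-s_i.\tag{7}$$

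Let $\nu^*=\max(0,\nu_0,\dots,\nu_n)$. By (7),
$$\mathbb E\sum_t|r_t^i-c_t|=m_i+s_i\le2m_i+\nu^*.$$
At level $-1$ use the empty list, so that $r_t^{-1}=0$ and $\nu_{-1}=0$. For $0\le i\le n$,
$$\mathbb E\sum_t(r_t^i-r_t^{i-1})^2\le10T/4^i+2\nu^*.\tag{8}$$
This follows from the triangle inequality when $i\ge1$, and is trivial when $i=0$.

**Chaining.** Let $C_i$ be the number of subsets of $I_i$ with at most $L$ elements, and let $C_{-1}=1$. Then
$$\mathbb EC_i\le\sum_{j\le L}\frac{(4^iL)^j}{j!}\le4^{iL}e^L.$$
By Jensen's inequality, $\mathbb E\log(C_iC_{i-1})\le(3i+1)L$.

Condition on the sets $I_0,\dots,I_n$. Apply Lemma 2 to the $C_iC_{i-1}$ processes $r^E_t-r^{E'}_t$ given by such subsets at levels $i$ and $i-1$, with $\theta_i=\sqrt{\alpha_i}/8$. Taking expectations and using (8),
$$\nu_i-\nu_{i-1}\le2\theta_i\nu^*+2^{-i}\Big(\frac54+8(3i+1)\Big)\sqrt{LT}.$$
We have $\sum_{i\le n}\theta_i\le1/4$, and the coefficients of $\sqrt{LT}$ sum to less than $67$. Thus $\nu^*\le\nu^*/2+67\sqrt{LT}$, so $\nu^*\le134\sqrt{LT}$.

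Finally, $\alpha_n>1/4$ gives $m_n\le4L\le4\sqrt{LT}$. By (7), $v\le\nu^*+m_n\le138\sqrt{LT}$. ∎

### 6.6 Proof of Theorem 2

**Part i).** It suffices to treat samples of size $2n$. The first half reduces the label set, and the second half is passed to the online procedure.

*Step 1: a finite menu.* This step follows the menu reductions of [BCD+22, CEH+25]. Let $M(x)$ be the union of the lists $\Lambda(Z)(x)$, where $Z$ ranges over all sequences of $m$ examples from the first half, with repetitions allowed. Then $|M(x)|\le kn^m$.

Fix $h\in\mathcal H$ and consider $n+1$ independent examples. Apply (F1) to the uniform distribution on those that $h$ labels correctly. Some sequence of $m$ of them yields a predictor that covers at least half of them. Repeating on the uncovered ones, we cover all of them using at most $m(1+\log_2(n+1))$ examples.

Every other correctly labeled example is covered by the menu built from the remaining $n$ examples. By exchangeability,
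$$\mathbb P\big(Y=h(X),\ Y\notin M(X)\big)\le\frac{m(1+\log_2(n+1))}{n+1}.\tag{9}$$
Condition on the menu, and let $\mathcal H'$ consist of the maps $x\mapsto\{h(x)\}\cap M(x)$. Their values may be empty. This is harmless, since the proofs of Propositions 3 and 4 do not use that the values are nonempty.

*Step 2: instances known in advance.* Let $T=n+1$ and fix $x_1,\dots,x_T$. For $1\le t\le T+1$, define $L_t$ and $\tau_t$ on subclasses of $\mathcal H'$ as in Definition 1, with two changes. The instance must be $x_s$ for some $s$ with $t\le s\le T$. The restricted classes are then evaluated by $L_{s+1}$ or $\tau_{s+1}$.

These quantities are monotone under inclusion and nonincreasing in $t$, and $L_t(V)\le\tau_t(V,V)$. Proposition 1 ii) and iv) hold at $x=x_t$, with index $t$ before the restriction and $t+1$ after it.

Put $\bar\tau=\tau_1(\mathcal H',\mathcal H')$. Run Variant 1 with $\bar\tau$ in place of $\tau$, with the lists
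$$A_i=\{y:\ L_{t+1}((U_i)_{x_t,y})=L_t(U_i)\},$$
and with the labels $y_{ij}$ given by this version of iv). In the potential, use $\tau_t$ before round $t$ and $\tau_{t+1}$ after it.

Advancing the time index can only lower the dimensions. So the proofs of Propositions 3 and 4 apply unchanged, with $D=L_1(\mathcal H')\le\bar\tau$. By (1), the regret against $\mathcal H'$ is at most
$$25k(\bar\tau+1)^2\log(eT).\tag{10}$$

*Step 3: a bound on $\bar\tau$.* We count shattered structures, as in [AHHM21]. A *box* is a set $J$ of times, together with $k$-sets $A_s\ne A_s'$ for $s\in J$. The pair $(V,V')$ *carries* the box if every labeling of $(x_s)_{s\in J}$ in $\prod_sA_s$ is realized by $V$, and every labeling in $\prod_sA_s'$ is realized by $V'$. Let $N_t(V,V')$ be the number of carried boxes with $J\subseteq\{t,\dots,T\}$, including the empty box.

We show by induction on $r\ge0$ that $\tau_t(V,V')\ge r$ implies $N_t(V,V')\ge e^{r/(2k)}$. The empty box settles $r=0$. Suppose that $(s,A,A')$ witnesses $\tau_t(V,V')\ge r+1$, and let $a=|A\cup A'|$, so that $2\le a\le2k$.

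A box after time $s$ that is carried by one of the $a$ restricted pairs is also carried by $(V,V')$. If all $a$ restricted pairs carry it, then $(V,V')$ also carries its extension by $(s,A,A')$. Since $a\le2(a-1)$, it follows that
$$\sum_{y\in A\cup A'}N_{s+1}\big(V^A_{x_s,y},(V')^{A'}_{x_s,y}\big)\le(a-1)N_t(V,V').$$
The inequality $a/(a-1)\ge e^{1/(2k)}$ completes the induction.

A box carried by $(\mathcal H',\mathcal H')$ has $|J|\le\kappa$ and uses only labels from the menu. Therefore
$$\bar\tau\le2k\log N_1(\mathcal H',\mathcal H')\le2k\kappa\log\big(1+T(kn^m)^{2k}\big)=O(\log n).$$
So (10) is $O(\log^3n)$, uniformly over the menu and the instances.

*Step 4: prediction.* Given a test instance, choose $t$ uniformly from $\{1,\dots,T\}$ and insert the instance at position $t$ among the $n$ examples of the second half. Run the procedure of Step 2 on this sequence, and output its prediction in round $t$. This uses all the instances, but only the first $t-1$ labels.

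With the test label included, the sequence is i.i.d. and independent of $t$. The expected excess risk against $\mathcal H'$ is therefore at most the regret bound divided by $T$, which is $O(\log^3n/n)$. Adding (9) proves i).

**Part ii).** We use a hidden table of labels, as in the lower bound of [Pab26, Section 5.2.2].

By the pigeonhole principle, there is $a\in\{1,\dots,k\}$ such that Definition 3 has witnesses of arbitrarily large length $r$ with $|A_i\setminus A_i'|=a$ for all $i$. Put
$$\beta=\frac a{k+a}\ge\frac1{k+1},\qquad\varepsilon=\frac1{4\sqrt{n\beta}}\le\frac12.$$
For $\omega\in\{-1,1\}$, define a distribution on $A_i\cup A_i'$ by
$$\mu_i^\omega(y)=\frac{1+\omega\varepsilon\big(\mathbf 1\{y\in A_i\}-\mathbf 1\{y\in A_i'\}\big)}{k+a}.$$
Draw $\omega$ uniformly, and then draw $f(x_i)\sim\mu_i^\omega$ independently for $i\le r$. Let $P$ be the law of $(X,f(X))$, where $X$ is uniform on $\{x_1,\dots,x_r\}$.

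If $\omega=1$, some hypothesis agrees with $f$ wherever $f(x_i)\in A_i$. If $\omega=-1$, the same holds with $A_i'$. The expected accuracy of the best hypothesis is therefore at least $k/(k+a)+\beta\varepsilon$.

With probability tending to one as $r\to\infty$, the $n$ training instances and the test instance are distinct. Condition on such instances. Their labels are then independent given $\omega$. If $\bar\omega$ is the posterior mean of $\omega$ given the training sample, the conditional accuracy of any list of at most $k$ labels is at most $k/(k+a)+\beta\varepsilon|\bar\omega|$.

The expectation $\mathbb E|\bar\omega|$ equals the total variation distance between the two laws of the training labels. Moreover,
$$\mathrm{KL}(\mu_i^{1}\,\|\,\mu_i^{-1})=2\beta\varepsilon\log\frac{1+\varepsilon}{1-\varepsilon}\le8\beta\varepsilon^2.$$
Pinsker's inequality gives $\mathbb E|\bar\omega|\le\sqrt{4n\beta\varepsilon^2}=1/2$. Letting $r\to\infty$, we obtain
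$$\mathcal E_n\ge\frac{\beta\varepsilon}2=\frac18\sqrt{\frac\beta n}\ge\frac1{8\sqrt{(k+1)n}}.\qquad∎$$

## References

[AABR09] J. Abernethy, A. Agarwal, P. Bartlett and A. Rakhlin. A stochastic view of optimal regret through minimax duality. COLT, 2009.

[AB26] S. Ashkezari and S. Ben-David. Optimal multiclass online regret with arbitrary label spaces. arXiv:2610.32339, 2026.

[ABD+21] N. Alon, O. Ben-Eliezer, Y. Dagan, S. Moran, M. Naor and E. Yogev. Adversarial laws of large numbers and optimal regret in online classification. STOC, 2021.

[AHHM21] N. Alon, S. Hanneke, R. Holzman and S. Moran. A theory of PAC learnability of partial concept classes. FOCS, 2021.

[BCD+22] N. Brukhim, D. Carmon, I. Dinur, S. Moran and A. Yehudayoff. A characterization of multiclass learnability. FOCS, 2022.

[BPS09] S. Ben-David, D. Pál and S. Shalev-Shwartz. Agnostic online learning. COLT, 2009.

[CEH+25] A. Cohen, L. Erez, S. Hanneke, T. Koren, Y. Mansour, S. Moran and Q. Zhang. Sample complexity of agnostic multiclass classification: Natarajan dimension strikes back. Preprint, 2025.

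[CP23] M. Charikar and C. Pabbaraju. A characterization of list learnability. STOC, 2023.

[DH17] C. Denis and M. Hebiri. Confidence sets with expected sizes for multiclass classification. Journal of Machine Learning Research 18, 2017.

[HMR+23] S. Hanneke, S. Moran, V. Raman, U. Subedi and A. Tewari. Multiclass online learning and uniform convergence. COLT, 2023.

[HP23] L. Hu and C. Peale. Comparative learning: a sample complexity theory for two hypothesis classes. ITCS, 2023.

[Lit88] N. Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. Machine Learning 2, 1988.

[Mad49] W. G. Madow. On the theory of systematic sampling, II. Annals of Mathematical Statistics 20, 1949.

[Mal68] C. L. Mallows. An inequality involving multinomial probabilities. Biometrika 55, 1968.

[MSTY23] S. Moran, O. Sharon, I. Tsubari and S. Yosebashvili. List online classification. COLT, 2023. arXiv:2303.15383.

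[NZ20] G. Neu and N. Zhivotovskiy. Fast rates for online prediction with abstention. COLT, 2020.

[Pab26] C. Pabbaraju. The optimal sample complexity of multiclass and list learning. arXiv:2604.24749, 2026.

[PMB26] A. F. Pour, F. Mansouri and S. Ben-David. Learning with multiple correct answers: regret bounds under different feedback models. arXiv:2602.09402, 2026.

[RV13] D. Russo and B. Van Roy. Eluder dimension and the sample complexity of optimistic exploration. NeurIPS, 2013.

[Sza76] S. J. Szarek. On the best constants in the Khinchin inequality. Studia Mathematica 58, 1976.
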